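\documentclass[prc,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Sum Rule for the Masses of Supernarrow Dibaryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersive mass formula proposed by Fil'kov for supernarrow dibaryons
(SNDs) is shown to have no physical solution. It sets a certain integral
equal to 1, whereas spectral positivity bounds this integral by $1/4$ for any
coupling and form factor. We replace it by a sum rule that relates the masses
and yields of SNDs to the two-proton correlation function at the LHC and
contains no coupling of the SNDs to the deuteron. At statistical yields, the
six proposed states would add at least 15 to this function at a point where
the data give less than 6. If the source radius is known to 10\%, they can be
produced at no more than 11\% of the statistical rate. Under the same
condition and for the Watson--Migdal decay spectrum, every statistically
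produced spin-one isovector SND between 1885~MeV and the pion threshold is
excluded.
\end{abstract}

\maketitle

\section{Introduction}

A six-quark state with isospin $T$, internal spin $S$ and parity $P$ has no
two-nucleon counterpart if
\begin{equation}
(-1)^{T+S}P=+1 .
\end{equation}
Below the pion threshold such a state may be left with only radiative decays
and a width below 1~keV. It is then called a supernarrow dibaryon (SND). Its
existence would change our picture of dense nuclear matter. Quark and soliton
models disagree on whether such light states occur \cite{fil,clem}.

Fil'kov \cite{fil,mass} obtained from a dispersion relation a sequence of
isovector SNDs with $J^P=1^-,1^+,\dots$ and masses
\begin{equation}\label{ladder}
M=1904,\ 1925,\ 1945,\ 1965,\ 1985,\ 2006\ {\rm MeV}.
\end{equation}
He explained reported light baryon peaks $N^*$ as a kinematic reflection of
their decays.

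In the present paper we prove that this mass formula is incompatible with
positivity of the norm. We then derive a different sum rule for the masses,
evaluate it with published two-proton and deuteron data, and show that the
sequence (\ref{ladder}) violates it at statistical yields. The first result is
a theorem. The second is a phenomenological bound, and its assumptions are
stated where they enter.

\section{Supernarrow dibaryons}

We take the SNDs as they are described in \cite{fil}. They have $T=1$ and
$J=1$, they decay by dipole emission into $\gamma+NN(^1S_0)$, and their
$\gamma d$ mode is negligible. We use the charge-two member $D^{++}$ of each
multiplet, with $1885\le M\le2011$~MeV. It lies below the $pp\pi^0$ threshold,
so each of its decay chains ends in two protons.

Let $k$ be the nucleon momentum in the $NN$ rest frame and $\omega$ the photon
energy in the SND rest frame. Then
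\begin{equation}
\omega=\frac{2(K^2-k^2)}{M},\qquad K^2=\frac{M^2}{4}-m_N^2 .
\end{equation}
The two squared $\gamma N$ masses have the sum $M^2-2m_N^2-4k^2$ and the
difference $4\omega^*k\cos\theta$. Here $\omega^*$ is the photon energy and
$\theta$ the photon--nucleon angle in the $NN$ frame. Hence
\begin{equation}\label{nstar}
M_{\gamma N}^2=\frac{M^2}{2}-m_N^2-2k^2\mp2\omega^*k\cos\theta .
\end{equation}
At $k=0$ and $m_N=938.9$~MeV, the masses (\ref{ladder}) give 964.9, 985.5,
1005.0, 1024.2, 1043.3 and 1063.2~MeV. These reproduce all six $N^*$ masses
calculated in \cite{fil} within 1~MeV. The $N^*$ masses therefore give no
separate test of the dynamics behind (\ref{ladder}). The explanation does,
however, require nucleon pairs of small $k$, and these can be looked for
without detecting the photon.

Three-body phase space gives a factor $\omega k^2dk$, and the dipole vertex
gives $\omega^2$. The distribution of $\mathbf k$, normalized by
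$\int f\,d^3k=1$, is thus
\begin{equation}\label{f}
f(k)=\frac{G(k)\,(1-k^2/K^2)^3}{4\pi k^2\,\mathcal N},\qquad
\mathcal N=\int_0^K G(k)\Big(1-\frac{k^2}{K^2}\Big)^3dk ,
\end{equation}
where $G/k^2$ describes the final-state interaction. We need $f$ only at
$k_0=21.66$~MeV, which corresponds to a laboratory energy of 1~MeV. We
normalize $G(k_0)=1/2$ and consider two cases.

{\em Case A.} In the Watson--Migdal approximation \cite{wm},
\[
G\propto u(k)=\frac{\sin^2\delta_0}{A_c},\qquad
A_c=\frac{\zeta}{e^{\zeta}-1},\qquad \zeta=\frac{\pi\alpha m_N}{k},
\]
where $\delta_0$ is the $pp$ phase shift. Table~\ref{phase} gives $u(k_0)=0.50$
and $G\le0.85$.

{\em Case B.} Here we assume only that $G\le1+k^2/\beta^2$ with
$\beta=160$~MeV. This includes case A. It also includes the broader spectrum
of a pointlike source, given by the effective-range Jost function \cite{gw}.
For that source $G\propto u(k)(1+k^2/\beta^2)^2$, with
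$\beta=(1+\sqrt{1-2r_e/a})/r_e\simeq160$~MeV at $a=-7.8$~fm and $r_e=2.8$~fm.
The last row of Table~\ref{phase} shows that it obeys the assumed bound.

\begin{table}[h]
\caption{The $^1S_0$ $pp$ phase shift \cite{nij} and the factors entering $G$.
The last two rows are smaller still at the higher energies needed here.}
\label{phase}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$T_{\rm lab}$ (MeV)&1&5&10&25&50&100\\ \hline
$k$ (MeV)&21.7&48.4&68.5&108&153&217\\ \hline
$\delta_0$ (deg)&32.68&54.83&55.22&48.67&38.90&24.97\\ \hline
$u$&0.50&0.84&0.79&0.62&0.42&0.19\\ \hline
$u\,(1+k^2/\beta^2)$&0.51&0.92&0.94&0.91&0.81&0.53\\ \hline
\end{tabular}
\end{table}

Since $\int_0^1(1-z^2)^3dz=16/35$ and $\int_0^1z^2(1-z^2)^3dz=16/315$, we have
$\mathcal N\le16Kg/35$ and
\begin{equation}\label{fbound}
f(k_0)\ge\frac{35\,(1-k_0^2/K^2)^3}{128\pi k_0^2\,K\,g},\qquad
g_A=0.85,\qquad g_B=1+\frac{K^2}{9\beta^2}.
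\end{equation}
The right side decreases with $M$ when $K^2>7k_0^2$, which holds throughout
our mass range.

\section{Previous works}

The main evidence for SNDs comes from the reaction $pd\to ppX$ at INR, where
peaks were reported at 1904, 1926 and 1942~MeV \cite{epj}. A state at 1956~MeV
was inferred from $pp\to pp\gamma\gamma$ \cite{khr}, and $N^*$ peaks were
reported in $pp\to\pi^+pX$ \cite{tat}.

Other searches were negative. The RCNP experiments did not reproduce the INR
peaks \cite{tamii}. The Uppsala bremsstrahlung data limit the production cross
section between 1900 and 1960~MeV to 10 and 3~nb at two beam energies
\cite{cal}. At TRIUMF, the branching ratio of $\pi^-d\to\gamma D$ was found to
be below $6.7\times10^{-6}$ between 1920 and 1980~MeV \cite{zol}. The review
\cite{clem} gives further details.

In all these reactions the SND has to be made from two nucleons. The signal is
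then proportional to an unknown overlap, such as the six-quark probability
$\eta$ in the deuteron, and a negative result can be met by lowering it. The
values $\eta=10^{-2}$ \cite{fil} and $\eta\sim10^{-4}$ \cite{mass} have both
been used. In high-multiplicity collisions, on the other hand, the statistical
model describes the yields of hadrons and light nuclei in terms of their masses
and quantum numbers \cite{shm}. No such overlap enters.

Our method builds on known ideas. Unstable nuclear states have long been
counted through the peaks they leave in correlation functions \cite{poch}, and
this has been proposed for relativistic collisions as well \cite{shur}.
Completeness sum rules for correlation functions \cite{mrow} and their relation
to deuteron formation \cite{blum} are also known. A radiative decay leaves no
line at the SND mass, and its signal lies under the ordinary $pp$ peak. We are
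not aware of an earlier limit on SNDs from such data.

\section{Mass formula for the SNDs}

Let $m$ be the mass of the deuteron or of the preceding SND, $\mu$ the pion
mass, and $x_0=(m+\mu)^2$. Refs.~\cite{fil,mass} use the propagator
\begin{equation}\label{prop}
\frac{1}{s-m^2-\delta(s)},\qquad
\delta(s)=\frac{(s-m^2)^2}{\pi}\int_{x_0}^\infty
\frac{\rho(x)\,dx}{(x-s)(x-m^2)^2},
\end{equation}
where $\rho\ge0$ comes from a pion loop. The next mass $M$, with $m<M<m+\mu$,
is found from
\begin{equation}\label{L}
L\equiv\frac{M^2-m^2}{\pi}\int_{x_0}^\infty
\frac{\rho(x)\,dx}{(x-M^2)(x-m^2)^2}=1 .
\end{equation}

A self energy of a positive-norm state has ${\rm Im}\,\delta\le0$ in this
convention. With that sign $L$ is negative, and (\ref{L}) has no solution. The
following theorem shows that the formula cannot be saved by another sign
convention, by form factors or by higher loops. It uses the ghost argument of
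K\"all\'en and Pauli \cite{kp}, the representation of Ref.~\cite{cdd}, and
Weinberg's compositeness \cite{wein},
\begin{equation}
X=\frac1\pi\int_{x_0}^\infty\frac{\rho(x)\,dx}{(x-M^2)^2}.
\end{equation}

{\bf Theorem.} {\em Let $m<M<m+\mu$, and let $\rho\ge0$ be any function for
which $L$ is finite.

(a) If $L=1$, the propagator (\ref{prop}) has residues of opposite sign at
$m^2$ and $M^2$.

(b) Let $\Delta(s)=\int d\sigma(x)/(s-x)$, where $\sigma$ is a positive measure
with unit weight at $M^2$, and let $\rho(x)\le{\rm Im}\,\Delta^{-1}(x+i0)$. Then
\begin{equation}\label{quarter}
L\le y_0(1-y_0)\le\frac14,\qquad
y_0=\min\Big\{\frac12,\ \frac{M^2-m^2}{x_0-m^2}\Big\}.
\end{equation}

(c) For every $M$ in this range and every $\rho$ with $X<1$ there is such a
$\Delta$ with ${\rm Im}\,\Delta^{-1}=\rho$. The bound $y_0(1-y_0)$ is the best
possible.}

{\em Proof.} (a) The denominator in (\ref{prop}) equals $(s-m^2)[1-h(s)]$,
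where $h(s)=\delta(s)/(s-m^2)$. We have $h(m^2)=0$, $h(M^2)=L=1$ and
\[
h'(s)=\frac1\pi\int_{x_0}^\infty\frac{\rho(x)\,dx}{(x-s)^2(x-m^2)}>0
\qquad(s<x_0).
\]
The residue is therefore $1$ at $m^2$ and $-1/[(M^2-m^2)h'(M^2)]<0$ at $M^2$.

(b) The function $\Delta^{-1}$ has a positive imaginary part in the upper half
plane. Its Herglotz representation gives
\[
\frac{{\rm Im}\,\Delta^{-1}(M^2+it)}{t}
=b+\int\frac{d\nu(x)}{(x-M^2)^2+t^2},
\]
with $b\ge0$ and $d\nu\ge\rho\,dx/\pi$. As $t\to0$ we have
$it\,\Delta(M^2+it)\to1$, so the left side tends to 1. Monotone convergence
then gives $X\le1$. Put $y(x)=(M^2-m^2)/(x-m^2)$, so that
$1-y=(x-M^2)/(x-m^2)$. Then
\begin{equation}\label{Ly}
L=\frac1\pi\int_{x_0}^\infty\frac{\rho(x)}{(x-M^2)^2}\;y(1-y)\,dx
\le y_0(1-y_0)\,X .
\end{equation}

(c) Take
\[
\Delta^{-1}(s)=(1-X)(s-M^2)+\frac1\pi\int_{x_0}^\infty\rho(x)
\Big[\frac1{x-s}-\frac1{x-M^2}\Big]dx .
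\]
This function has a positive imaginary part in the upper half plane and
behaves as $(1-X)s$ for $s\to i\infty$. Its reciprocal therefore has a
representation with a finite positive measure $\sigma$. On $s<x_0$ the function
is increasing and vanishes only at $M^2$, where its slope is $1-X+X=1$. So the
pole has unit weight. Concentrating $\rho$ near $y=y_0$ and letting $X\to1$
saturates (\ref{Ly}). $\square$

For a spin-one field, $\Delta$ is the transverse part of the propagator. Part
(b) allows any further poles and channels, and $\rho$ may be the exact
contribution of the pion channel.

With $\mu\ge135$~MeV, the step from the deuteron to 1904~MeV has $y_0<0.21$
and $L<0.17$. The other steps of (\ref{ladder}) have $y_0<0.152$ and $L<0.13$.
Equation (\ref{L}) would thus require a probability $X$ larger than 5 in every
step. By part (c), analyticity and positivity of the self energy allow any mass
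below threshold. A constraint on the masses needs additional physical input.

\section{Sum rule for the SND masses}

\subsection{Derivation}

Consider proton pairs whose total four-velocity lies in a fixed cell. Let
$N_{\rm same}(k)\,d^3k$ be the number of ordered pairs of primary protons per
event. Let $N_{\rm mix}(k)\,d^3k$ be the corresponding number for uncorrelated
protons, and put $C=N_{\rm same}/N_{\rm mix}$. Let $N_d$ be the number of
deuterons in the cell, and $r_DN_d$ the number of pairs from decays of a given
$D^{++}$.

An SND travels more than $10^5$~fm before it decays, so its decay does not
interfere with prompt emission. Each decay adds two ordered pairs. Writing
$C_{\rm pr}\ge0$ for the contribution of all other pairs, we have
\begin{equation}\label{count}
C(k)-C_{\rm pr}(k)=\frac{2N_d}{N_{\rm mix}(k)}\sum_Dr_Df_D(k).
\end{equation}
Integration gives a sum rule that holds for any decay spectrum:
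\begin{equation}\label{integral}
\int d^3k\,N_{\rm mix}(k)\,[C(k)-C_{\rm pr}(k)]=2N_d\sum_Dr_D .
\end{equation}

The normalization is known from the deuteron coalescence parameter $B_2$. It is
defined by $n_d(P)=B_2\,n_p(P/2)^2$, where $n=E\,dN/d^3p$. The two-body phase
space is
\[
\frac{d^3p_1}{E_1}\frac{d^3p_2}{E_2}
=\frac{2\,d^3k}{\sqrt{m_N^2+k^2}}\,\frac{d^3P}{E_P}.
\]
At small $k$ this gives
$N_{\rm mix}=(2/m_N)\int n_p(P/2)^2\,d^3P/E_P=2N_d/(m_NB_2)$, with $B_2$
averaged over the cell. Corrections at $k_0$ are below one per cent. Therefore
\begin{equation}\label{excess}
\Delta C\equiv C(k_0)-C_{\rm pr}(k_0)=m_NB_2\sum_Dr_Df_D(k_0).
\end{equation}
Here $B_2$ is only a measured ratio of spectra. No production model has been
used, and the SND widths have dropped out.

The statistical model \cite{shm} gives, for one charge state with $J=1$,
\begin{equation}\label{stat}
r_{\rm st}(M)=\Big(\frac{M}{m_d}\Big)^{3/2}e^{-(M-m_d)/T_c},\qquad
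T_c=156\ {\rm MeV}.
\end{equation}
We use this value in the cell. The SND and deuteron masses differ by about 7\%
at most, and the photon recoil changes the pair velocity by no more than about
$0.07$, so the two velocity distributions nearly coincide. Write
$r_D=\xi_Dr_{\rm st}(M_D)$, so that $\xi_D=1$ means statistical production.
Equations (\ref{fbound}) and (\ref{excess}) then give the sum rule for the
masses,
\begin{equation}\label{main}
\sum_D\xi_D\,w(M_D)\le\Delta C,\qquad
w(M)=\frac{35\,m_NB_2}{128\pi k_0^2}\;
\frac{(1-k_0^2/K^2)^3}{K\,g}\;r_{\rm st}(M).
\end{equation}
The weight $w$ decreases with $M$. Radiative transitions to lighter SNDs do not
spoil the inequality, because they move decays to a state for which the bound
(\ref{fbound}) is larger.

\subsection{Experimental input}

ALICE has measured both $C$ \cite{al1} and $B_2$ \cite{al2} in
high-multiplicity $pp$ collisions at 13~TeV. We use the transverse-mass
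interval shown in Fig.~1 of \cite{al1}, where the core radius of the source is
$R\simeq1.2$~fm. We do not refit the data and need only two coarse features of
them.

First, the measured correlation function stays below 4. Primary pairs enter it
with the weight $\lambda=0.67$, and all other contributions are nonnegative.
Hence $C(k_0)<6$.

Second, $B_2>7\times10^{-3}$~GeV$^2$. As a check, Ref.~\cite{al2} finds its
data well described by coalescence with a Gaussian wave function. The formula
\cite{blum}
\[
B_2=\frac{3\pi^{3/2}}{2m_N(R^2+d^2/4)^{3/2}},\qquad d=3.2\ {\rm fm},
\]
gives $8.5\times10^{-3}$~GeV$^2$.

The decay protons must also pass the selection. For $\Gamma>10^{-4}$~eV one has
$c\tau<2$~mm. At $k=k_0$ the protons have less than 90~MeV of momentum
transverse to the parent direction. They typically miss the vertex by 0.2~mm or
less, well inside the 1~mm cut of \cite{al1}. The widths quoted in \cite{fil}
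are 0.05--23~eV.

Without any assumption about the prompt pairs, $C_{\rm pr}\ge0$ gives
\begin{equation}\label{b1}
\Delta C<6 .
\end{equation}

A stronger bound follows if the source size is known. A fit with a free radius
could absorb an SND signal by returning too small a radius, and we now limit
this effect. In the source model of \cite{al1}, the Koonin--Pratt formula
\cite{koonin} reads
\[
C_R(k)=\int d^3r\,S_R(r)\,W_k(\mathbf r),\qquad
S_R(r)=\frac{e^{-r^2/4R^2}}{(4\pi R^2)^{3/2}} .
\]
Here $W_k\ge0$ is the squared $pp$ wave function averaged over the resonance
halo. For $R'\ge R$ we have $S_{R'}\ge(R/R')^3S_R$ at every point. For any
interaction and any halo, it follows that
\begin{equation}\label{scale}
C_{R'}(k)\ge(R/R')^3\,C_R(k).
\end{equation}

Let $R$ be the fitted radius and $R'$ the true one. The radii obtained from
$p\Lambda$, $K^+p$ and $\pi\pi$ pairs, which receive no SND signal, agree with
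the $pp$ radius \cite{al1,al3}. The systematic errors of the $p\Lambda$ radii
are at most 6--8\%. We therefore assume $R'\le1.1R$. The case $R'<R$ raises the
prompt peak \cite{deloff} and only strengthens the bound. We take the fit to
reproduce $C(k_0)$ within 2.4\%, the largest systematic error quoted for the
$pp$ data.

Decay protons also dilute the prompt signal. They form a fraction
$\epsilon\le3(N_d/N_p)\sum r_D$ of all protons. The measured $d/p$ ratio is
$2.4\times10^{-3}$ \cite{al2}, and we allow $4\times10^{-3}$ in the cell. Then
\[
C_{\rm pr}\ge(1-2\epsilon)\,(1.1)^{-3}\,(0.976)\,C,\qquad
\Delta C\le1.60+8.8\,\epsilon,\qquad \epsilon\le0.012\sum r_D .
\]
In our mass range (\ref{fbound}) gives $m_NB_2f(k_0)>2.1$, so
$\sum r_D<\Delta C/2.1$. Solving for $\Delta C$, we obtain
\begin{equation}\label{b2}
\Delta C<1.7 .
\end{equation}

\subsection{Results}

For $B_2=7\times10^{-3}$~GeV$^2$ the first factor of $w$ in (\ref{main}) is
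1.219~GeV. The resulting weights are listed in Table~\ref{weights}.

\begin{table}[h]
\caption{Weights in the sum rule (\ref{main}) for cases A and B. The last row
is the limit on $N(D^{++})/N_d$ from (\ref{b2}) in case B. It does not depend
on the production mechanism.}
\label{weights}
\begin{tabular}{|c|c|c|c|c|c|c||c|}\hline
$M$ (MeV)&1904&1925&1945&1965&1985&2006&2011\\ \hline
$K$ (MeV)&161.1&214.6&255.7&291.5&323.6&354.5&361.5\\ \hline
$r_{\rm st}$&0.853&0.758&0.677&0.605&0.540&0.480&0.466\\ \hline
$w_A$&7.18&4.91&3.71&2.92&2.36&1.92&1.83\\ \hline
$w_B$&5.49&3.48&2.46&1.82&1.38&1.05&0.99\\ \hline
$r_D<$&0.27&0.38&0.47&0.57&0.67&0.78&0.80\\ \hline
\end{tabular}
\end{table}

Three conclusions follow.

(i) The sequence (\ref{ladder}) has $\sum w_B=15.7$ and $\sum w_A=23.0$. The
three INR states alone have $\sum w_B>11$. At statistical yields both sets
violate (\ref{b1}), since their decays alone would give more pairs than are
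observed. This needs no knowledge of the source.

(ii) By (\ref{b2}), a factor $\xi$ common to the six states must be below
$0.11$ in case B and below $0.08$ in case A.

(iii) By (\ref{b2}) and the monotonicity of $w$, case A allows no statistically
produced SND anywhere between 1885 and 2011~MeV, because $w_A>1.8$ there. Case
B allows at most one, because $2w_B>1.9$, and it must be heavier than 1965~MeV.

The argument uses only the charge-two member. It therefore also covers a
spin-one state with $T=2$, such as the one considered for the 1956~MeV
candidate \cite{khr}. Radiative capture in pionic deuterium does not constrain
such a state.

For $J^P=1^-$ no conservation law forbids the direct decay into $pp(^3P_1)$.
This mode would not hide the state. By (\ref{integral}) it produces a line at
$k=K$, with an average height of about $m_NB_2r_D/(4\pi K^2\Delta k)$ over an
interval $\Delta k$. For $\Delta k=20$~MeV and statistical yields, this
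estimate ranges from 0.9 at 1904~MeV to 0.13 at 1985~MeV. The data are
described by a smooth curve up to 375~MeV, with errors of a few per cent or
less \cite{al1}.

The bounds have two limitations. An SND that is formed far below the
statistical rate is not excluded, and only the limits on $r_D$ then apply. This
would happen if it could be made only from two existing nucleons with a small
overlap. Also, our numbers refer to the $^1S_0$ decay assumed in \cite{fil}.
Radiative decays into higher waves obey (\ref{integral}), but limiting them
requires a numerical fit that we have not performed.

\section{Summary}

The dispersive mass formula for SNDs has been shown to require a state of
negative norm. In a positive theory its left side is at most $1/4$ instead of
1, and analyticity and positivity of the self energy leave the masses
undetermined. The $N^*$ masses follow from the SND masses by the kinematic
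relation (\ref{nstar}).

A new sum rule, Eq.~(\ref{main}), has been derived. Unlike earlier limits, it
does not involve the overlap of an SND with two nucleons. It is independent of
the width between $10^{-4}$~eV and 1~keV.

At statistical yields, the proposed sequence of six SNDs and the three INR
states both contradict the measured number of close proton pairs. With a 10\%
knowledge of the source radius, the exclusion extends from 1885~MeV to the pion
threshold for the Watson--Migdal spectrum. For the broadest spectrum considered,
at most one state remains possible, above 1965~MeV.

\end{document}
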